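\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\Ker{\mathrm{Ker}}
\def\Imm{\mathrm{Im}}
\def\Rea{\mathrm{Re}}
\def\supp{\mathrm{supp}}
\def\hh{\mathfrak{h}}
\def\ee{\mathsf{e}}
\def\gy{\mathsf{g}}
\def\mm{\mathsf{m}}
\def\FF{\mathsf{F}}
\def\JJ{\mathsf{J}}
\def\VV{\mathsf{V}}
\def\WW{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A sharp charge-to-mass bound for linear fields of spin greater than one\\ on Einstein-Maxwell spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
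\maketitle

\begin{abstract}
We determine how much electric charge a massive particle of spin greater than one can carry if it is described by a linear field theory which is causal and free of ghosts on weak solutions of the Einstein-Maxwell equations. The theory may have any finite number of fields and derivatives, gauge symmetries and arbitrary non-minimal couplings. We prove that a particle of this kind with charge $\ee\neq0$ has spin $3/2$ or $2$ and satisfies $\ee^2\leq16\pi G_Nm^2$. For spin $3/2$ we obtain the finer inequality $\ee^2(1+3|\gy-1|^2)\leq16\pi G_Nm^2$, where $\gy$ is the gyromagnetic ratio. For spin $2$ the value $\gy=1$ is forced. The results hold in every dimension $D\geq4$ and use only plane-fronted waves as backgrounds. Kaluza-Klein modes of the gravitino and of the graviton satisfy our hypotheses and attain the bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

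The coupling of massive particles of spin greater than one to an electromagnetic field has been a source of difficulties since the work of Fierz and Pauli \cite{FP}. For the minimally coupled spin $3/2$ field the anticommutator becomes indefinite \cite{JS} and waves travel faster than light \cite{VZ}. Large families of non-minimal couplings share these defects \cite{DPW}, although causal equations exist in constant fields \cite{PR}; see \cite{Benakli} for recent work. Gravity changes the picture, because the light cones respond to the electromagnetic field. Madore \cite{Madore} and Deser and Waldron \cite{DW} showed that particular spin $3/2$ equations are causal on Einstein-Maxwell backgrounds once the mass exceeds a multiple of $|\ee|/\sqrt{G_N}$. For the coupling suggested by $N=2$ supergravity the threshold is $\ee^2=4\pi G_Nm^2$. The spin $2$ equations examined in \cite{DW} are acausal.

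These results start from an ansatz for the field equation, as does the no-go theorem of Hack and Makedonski for neutral spin $3/2$ fields on general spacetimes \cite{HM}. They leave open whether such a large mass is really necessary. Further curvature couplings, higher derivatives, auxiliary fields or additional particles might lower the threshold or remove it. The gyromagnetic ratio is equally unsettled. For spin $2$ the values $1/2$, $2$ and $1$ have been singled out by the counting of degrees of freedom \cite{Federbush}, by high-energy behaviour \cite{FPT} and by Kaluza-Klein theory \cite{HIOY}, respectively. Arguments based on scattering amplitudes constrain the gravitational couplings of higher spins \cite{CEMZ,AKT} and indicate that an isolated spin $3/2$ particle has to couple nearly as in supergravity \cite{BPRS,DGP}. They rely on eikonal resummation or on assumed analyticity properties. To our knowledge they do not give a bound on the charge which holds for an arbitrary spectrum.

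The purpose of this paper is to prove such a bound with the optimal constant. We use the framework of Hack and Schenkel \cite{HS}. Their key idea is that the Green's operators of a gauge-fixed equation define a gauge invariant form on conserved test sections, and that the positivity of this form on a curved background is a consistency condition which a theory may fail. We impose the condition on weak plane-fronted solutions of the Einstein-Maxwell equations. Our result, Theorem \ref{theo:main}, is that a charged particle of mass $m>0$ and spin $s>1$ must satisfy one of
\begin{equation}\label{eqn:intro}
s=\tfrac32\,,\quad \ee^2\big(1+3|\gy-1|^2\big)\leq16\pi G_Nm^2\qquad\text{or}\qquad s=2\,,\quad\gy=1\,,\quad\ee^2\leq16\pi G_Nm^2\,.
\end{equation}
For $\gy=2$ the first inequality gives the threshold of \cite{DW}. In all cases the particle is at least as heavy as a Kaluza-Klein mode of the same charge. Thus higher spins obey an inequality opposite in direction to the one of the weak gravity conjecture \cite{AMNV}.

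The proof has an analytic and an algebraic part. Positivity makes the passage of the field through a wave a contraction. Combined with causality, this bounds the contact term of the Compton amplitude from below by $-16\pi G_N$. Locality and Lorentz covariance force a certain helicity-flip amplitude to vanish. We choose complex momenta at which all exchange contributions to this amplitude are non-negative, so that gravity has to compensate them. Several ideas behind these steps are known. Deriving inequalities from causality and unitarity goes back to dispersion theory \cite{Toll,AADNR}, and the use of time delays in waves is due to \cite{CEMZ}. The vanishing of helicity-flip amplitudes underlies the superconvergence relations of \cite{AFFR}, and light-front form factors are used as in \cite{BD}. We do not assume any dispersion relation. The required inequality is proven from the Green's operators.

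The paper is organised as follows. Section \ref{sec:notation} introduces the wave backgrounds. In Section \ref{sec:class} we define charged gauge field theories and give examples. Section \ref{sec:particles} derives their particle content and Compton amplitude, and Section \ref{sec:positivity} the bound on the contact term. The main theorem and its sharpness are proven in Section \ref{sec:bound}. Appendix \ref{app:spin} contains the spin conventions and a lemma on polarisation vectors.

\section{Notation and preliminaries}\label{sec:notation}

Let $D\geq4$. We use coordinates $X=(u,v,x)\in\bbR\times\bbR\times\bbR^{D-2}$ with $\eta=-2\,du\,dv+dx^2$. The null vectors $\ell=\partial_u$ and $n=\partial_v$ are future-directed. Momenta are written $p=(z,\omega,k)$, so that
\[
p\cdot X=-\omega u-zv+k\cdot x\,,\qquad p^2=k^2-2z\omega\,.
\]
These products are extended bilinearly to complex vectors. Operators with constant coefficients are identified with their symbols, i.e.\ $z=i\partial_v$, $\omega=i\partial_u$, $k=-i\partial_x$ and $\Box=-p^2$. We set $\mathcal R:=\bbC[z,z^{-1},\omega,k]$.

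We shall need the boosts and null rotations
\[
B_z(z',\omega',k')=(zz',\omega'/z,k')\,,\qquad N_k(z',\omega',k')=(z',\omega'+k\cdot k'+\tfrac12k^2z',k'+z'k)\,.
\]
The product $\Lambda_{z,k}:=B_zN_k$ maps $p_\mu:=(1,\mu/2,0)$ to the momentum $p=(z,\omega,k)$ with $p^2=-\mu$.

Let $V$ be a finite-dimensional complex representation of $\mathrm{Spin}_0(1,D-1)$ with an invariant non-degenerate Hermitian form $\ip{~}{~}$, which is antilinear in the first argument and may be indefinite. The action extends holomorphically to the complex spin group. We put $\sigma=1$ if $V$ is tensorial and $\sigma=0$ if it is spinorial. Adjoints are denoted by $\dagger$. For symbols they are taken at real momenta and continued holomorphically. On $V$ the matrix $N_k$ is polynomial in $k$, and $B_z$ is diagonalisable with eigenvalues $z^j$, where $j$ is an integer for $\sigma=1$ and half an odd integer for $\sigma=0$. Hence
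\begin{equation}\label{eqn:rho}
\rho(z,k):=z^{(1-\sigma)/2}\Lambda_{z,k}
\end{equation}
and its inverse have entries in $\mathcal R$, and $z^\sigma\rho^\dagger\rho=z$.

The Einstein-Maxwell Lagrangian is normalised as $R/\kappa-\frac14F_{\mu\nu}F^{\mu\nu}$ with $\kappa:=16\pi G_N>0$. Let $\mathcal A$ be the Fr\'echet space of real smooth functions $a(u,x)$ which are harmonic in $x$. For $a\in\mathcal A$ the fields
\begin{equation}\label{eqn:wave}
A=a\,du\,,\qquad g_a=\eta-\tfrac\kappa2a^2\,du^2
\end{equation}
solve the Einstein-Maxwell equations. Indeed, the only non-zero Ricci component is $R_{uu}=\frac\kappa2|\nabla_xa|^2$. We call \eqref{eqn:wave} a \emph{wave background} and equip it with the coframe $\vartheta=(du,\,dv+\frac\kappa4a^2du,\,dx)$. Its volume form is that of $\eta$ and the vector field $n$ is parallel.

We work on the diamonds $O_R=\{|X^0|+|\vec X|/2<R\}$, written in inertial coordinates. They are causally convex for every metric whose speed of light is less than $2$. Thus $(O_R,g_a)$ is globally hyperbolic if $a$ is small enough.

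\begin{lem}\label{lem:causal}
Let $a\in\mathcal A$ be supported in $0\leq u\leq1$ and set $h(x):=-\frac\kappa2\int a^2\,du$. For given $R$ there is a constant $C$ such that the following holds for small $\lambda$. The coordinate $u$ is non-decreasing on future-directed causal curves in $(O_R,g_{\lambda a})$. If such a curve runs from $(u,v,x)$ with $u<0$ to $(u',v',x')$ with $u'>1$, then
\[
v'\geq v+\tfrac12\lambda^2h(x')-C\lambda^4\,.
\]
\end{lem}
\begin{proof}
The product of the tangent vector with $n$ is $-\dot u$, so $\dot u\geq0$. With $\Phi:=-\frac\kappa2\int_0^ua^2du'$ the causality condition reads $2\dot u\dot v\geq\lambda^2\dot u^2\partial_u\Phi+|\dot x|^2$. Let $\Theta:=v-\frac12\lambda^2\Phi+C_1\lambda^4u$ with $8C_1\geq\sup_{O_R}|\nabla_x\Phi|^2$. Where $\dot u>0$ we have
\[
\dot\Theta\geq\frac{|\dot x|^2}{2\dot u}-\tfrac12\lambda^2|\nabla_x\Phi|\,|\dot x|+C_1\lambda^4\dot u\geq0\,.
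\]
Where $\dot u=0$ we have $\dot x=0$ and $\dot\Theta=\dot v>0$. It remains to compare the values of $\Theta$ at the end points.
\end{proof}

A differential operator is \emph{Green-hyperbolic} if it and its formal adjoint have retarded and advanced Green's operators. These are then unique, and the operator is bijective on sections with past compact support and on sections with future compact support \cite{Baer}. By uniqueness, Green's operators restrict to causally convex open subsets.

\section{Charged gauge field theories}\label{sec:class}

A linear theory with a $U(1)$ symmetry splits into sectors of fixed charge, which the background does not mix. It therefore suffices to consider complex fields with a single charge $\ee$. Fields are functions with values in $V$, namely their components in the given frame. The integral of $\ip{~}{~}$ over spacetime is denoted by the same symbol.

\begin{defi}\label{def:theory}
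A \emph{charged gauge field theory} consists of a number $\ee\in\bbR$, representations $V$ and $W$ as in Section \ref{sec:notation}, and a rule which assigns to a coframe $\vartheta$ and a potential $A$ differential operators $P$ on $V$, $Q$ on $W$, and $K,T$ from $W$ to $V$. We require:
\begin{itemize}
\item[(i)] The operators have bounded order. Their coefficients are smooth functions of a finite jet of $(\vartheta,A)$, defined near the flat jet, with no explicit dependence on the point. The rule is covariant under constant Lorentz transformations of the coordinates, the frame, $V$ and $W$. Moreover, $P_{A+d\alpha}=e^{i\ee\alpha}P_Ae^{-i\ee\alpha}$.
\item[(ii)] For each $R$ and all $a$ in some neighbourhood of $0\in\mathcal A$, the operators on the wave background $(O_R,g_a,a\,du)$ satisfy $P^\dagger=P$ and $PK=0$. The operators $\widetilde P:=P+TK^\dagger$ and $Q$ are Green-hyperbolic there, and $K^\dagger\widetilde P=QK^\dagger$.
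\item[(iii)] Let $G_\pm$ be the Green's operators of $\widetilde P$. For each compact $\mathcal K\subset O_R$ and each $j$ there are $j'$ and $C$ such that $\|G_+f\|_{C^j(\mathcal K)}\leq C\|f\|_{C^{j'}}$ for all $f$ supported in $\mathcal K$ and all $a$ in some neighbourhood of $0$.
\end{itemize}
\end{defi}

\begin{rem}
Condition (i) holds for every generally covariant equation built from the metric, the field strength and finitely many of their derivatives. Condition (ii) expresses causality. It follows from \cite[Definition 3.4]{HS} with $Q=K^\dagger T$, and it also admits reducible gauge symmetries. Theories without gauge symmetry are the case $W=0$. Condition (iii) is the part of well-posedness which says that solutions stay under control when the background tends to the flat one.
\end{rem}

We write $\Ker_0(K^\dagger)$ for the compactly supported smooth sections annihilated by $K^\dagger$ and call them \emph{conserved}. The next lemma is the mechanism of \cite[Theorem 3.12]{HS} in the form needed here.

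\begin{lem}\label{lem:green}
Let $f,f'$ be conserved and let $\Psi$ have compact support. Then $PG_\pm f=f$ and
\[
\ip{f'}{G_\pm f}=\ip{G_\mp f'}{f}\,,\qquad\ip{f'}{G_+P\Psi}=\ip{f'}{\Psi}\,.
\]
\end{lem}
\begin{proof}
We have $QK^\dagger G_\pm f=K^\dagger f=0$. By its support properties $K^\dagger G_\pm f$ vanishes, and so $PG_\pm f=f$. Therefore $\ip{f'}{G_\pm f}=\ip{PG_\mp f'}{G_\pm f}=\ip{G_\mp f'}{f}$. Since $K^\dagger P=0$, we may take $f=P\Psi$, which gives the last identity.
\end{proof}

On a wave background $z=i\partial_v$ commutes with all the operators above. With $G:=G_+-G_-$ we thus obtain a Hermitian form on $\Ker_0(K^\dagger)$,
\[
\beta(f',f):=-2i\,\ip{f'}{G\,z^\sigma f}\,.
\]

\begin{defi}\label{def:positive}
The theory is of \emph{positive type} if there is an integer $M_*\geq0$ such that $\beta$ is non-negative on $z^{M_*}[\Ker_0(K^\dagger)]$, for each $R$ and all $a$ in some neighbourhood of $0\in\mathcal A$.
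\end{defi}

\begin{rem}
For spinorial fields $\beta$ is the anticommutator. It has to be non-negative if the field is to be represented on a Hilbert space \cite[Remark 4.8]{HS}. For tensorial fields $\beta(f,f)$ is proportional to the canonical energy of the solution $Gf$ with respect to the causal Killing field $n$. In both cases the condition says that there are no ghosts. Allowing $M_*>0$ only weakens it.
\end{rem}

\begin{ex}[Klein-Gordon and Dirac fields]
The minimally coupled equations satisfy Definition \ref{def:theory} with $W=0$, and (iii) follows from the usual energy estimates. They are of positive type by the dominant energy condition and by the positivity of the Dirac current, respectively. Their charge and mass are unrelated.
\end{ex}

\begin{ex}[Kaluza-Klein modes]\label{ex:KK}
On the product of spacetime with a circle, with coordinate $\zeta$, consider
\[
\hat g=g+(d\zeta+\sqrt\kappa\,A)^2\,.
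\]
By the Kaluza-Klein formulae $\hat g$ is Ricci-flat if $(g,A)$ solves the Einstein-Maxwell equations and $F_{\mu\nu}F^{\mu\nu}=0$. This is the case for \eqref{eqn:wave}. Take linearised general relativity or the Rarita-Schwinger gauge field \cite[Examples 3.8 and 3.10]{HS} in dimension $D+1$, with complex tensors and Dirac spinors. Restrict all operators to sections proportional to $e^{im\zeta}$, $m>0$. The resulting operators $\widetilde P$ and $Q$ are normally hyperbolic or of Dirac type in dimension $D$, up to constant factors, so that (ii) and (iii) hold. The horizontal derivative is $\partial_\mu-i\sqrt\kappa\,mA_\mu$. We obtain charged gauge field theories for a particle of mass $m$ and spin $2$ or $3/2$ with
\[
\ee^2=\kappa m^2\,.
\]
They are shown to be of positive type at the end of Section \ref{sec:bound}.
\end{ex}

\section{Particle content and Compton amplitude}\label{sec:particles}

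From now on we fix a theory of positive type. In this section $P$, $K$, $\widetilde P$ and $Q$ without further labels refer to $a=0$. They have constant coefficients, and the Green's operators on the diamonds $O_R$ patch together on Minkowski spacetime.

The determinants of $\widetilde P(p)$ and $Q(p)$ are Lorentz invariant, hence polynomials in $p^2$. They are not identically zero, since otherwise there would be compactly supported solutions. We call $p\in\bbC^D$ \emph{regular} if neither determinant vanishes at $p$ or $\bar p$. This excludes finitely many values of $p^2$. At regular momenta
\begin{equation}\label{eqn:exact}
1=P\widetilde P^{-1}+TQ^{-1}K^\dagger\,,\qquad\Ker\,K^\dagger(p)=\Imm\,P(p)\,,\qquad\Ker\,P(p)=\Imm\,K(p)\,.
\end{equation}
The first identity follows from $K^\dagger\widetilde P=QK^\dagger$. It implies the second, and the third is the adjoint of the second.

Put $P_\mu:=P(p_\mu)$, so that $P(p)=\rho P_{-p^2}\rho^{-1}$. Let $Y_\mu\subseteq\Ker\,P_\mu$ be the space of values at $\mu$ of the polynomials $y$ with $P_\mu y(\mu)\equiv0$. By \eqref{eqn:exact} it equals $\Imm\,K(p_\mu)$ whenever $K(p_\mu)$ has its generic rank. Thus $\Ker\,P_\mu/Y_\mu$ is the space of plane wave solutions modulo gauge.

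\begin{propo}\label{propo:spectrum}
The following statements hold:
\begin{itemize}
\item[(i)] The space $\Ker\,P_\mu/Y_\mu$ is non-zero only for finitely many $\mu$, all of the form $m^2$ with $m\geq0$. On each such space $\hh_m$ the form $-\ip{\psi'}{\partial_\mu P_\mu\psi}$ induces a positive definite inner product.
\item[(ii)] Let $\hh:=\bigoplus_m\hh_m$, let $\mm$ act as $m$ on $\hh_m$, and let $E_0:\hh\to V$ be any linear choice of representatives. There is a polynomial matrix $\mathsf C_\mu$ such that $\Gamma_\mu:=E_0(\mm^2-\mu)^{-1}E_0^\dagger+\mathsf C_\mu$ satisfies $P_\mu\Gamma_\mu P_\mu=P_\mu$.
\end{itemize}
\end{propo}
\begin{proof}
The kernel of $P_\mu$ over the principal ideal domain $\bbC[\mu]$ is a direct summand. Hence there is a polynomial matrix $U=(U_1,U_0)$ with polynomial inverse such that $U^\dagger P_\mu U=\mathsf P(\mu)\oplus0$ and $\det\mathsf P\not\equiv0$. The columns of $U_0$ span $Y_\mu$, and $\Gamma_\mu:=U_1\mathsf P^{-1}U_1^\dagger$ satisfies $P_\mu\Gamma_\mu P_\mu=P_\mu$.

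We first locate the poles of $\mathsf P^{-1}$. For a constant vector $c$ let $j(\mu):=(U^\dagger)^{-1}(c,0)$ and $\gamma(\mu):=c^*\mathsf P(\mu)^{-1}c$. For generic $\mu$ the vector $j(\mu)$ lies in the image of $P_\mu$. If $M$ is large, then $z^M\rho\,j(-p^2)$ is therefore a differential operator mapping scalar test functions $\phi$ to $z^{M_*}[\Ker_0(K^\dagger)]$. By \eqref{eqn:rho} and \eqref{eqn:exact} the pull-back of $\beta$ under this map is
\begin{equation}\label{eqn:gamma}
-2i\,\ip{\phi'}{z^{2M+1}\big(\gamma(\Box)_+-\gamma(\Box)_-\big)\phi}\,,
\end{equation}
where $\pm$ indicates that the denominator is inverted with retarded or advanced support. An expression of this kind vanishes identically only if $\gamma$ is a polynomial. Indeed, the two kernels then agree, so they are supported at the origin.

The form \eqref{eqn:gamma} is non-negative. The operator $\Box$ is symmetric for it and, modulo null vectors, is annihilated by the denominator of $\gamma$. Its minimal polynomial has thus simple real roots, and the product of this polynomial with $\gamma$ has no poles. Applying a polynomial in $\Box$ to $\phi$, we can isolate any one pole $\mu_0$.

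Suppose that $\mu_0<0$. The pairing of $\phi'$ with the translates of $\phi$ is a bounded solution of $(\Box-\mu_0)F=0$ with spacelike compact support. Its spatial Fourier transform is polynomially bounded in time. It must then vanish for spatial momenta of square less than $-\mu_0$, and by analyticity for all. Hence there is no such pole. For $\gamma=(m^2-\mu)^{-1}$ with $m\geq0$ and $\phi'=\phi$, the expression \eqref{eqn:gamma} equals
\begin{equation}\label{eqn:norm}
\int\frac{dz\,dk}{(2\pi)^{D-1}}\,z^{2M}\,\big|\hat\phi(z,\Omega,k)\big|^2\,,\qquad\Omega:=\frac{k^2+m^2}{2z}\,,
\end{equation}
which fixes the sign of the residues. As $c$ was arbitrary,
\[
\mathsf P^{-1}=\sum_m\frac{\mathsf B_m}{m^2-\mu}+\text{polynomial}\,,\qquad\mathsf B_m\geq0\,.
\]

We have $\mathsf P(m^2)\mathsf B_m=0$. For $c\in\Ker\,\mathsf P(m^2)$ the identity $c=\mathsf P^{-1}\mathsf Pc$ gives $c=-\mathsf B_m\mathsf P'(m^2)c$. Thus $\Imm\,\mathsf B_m=\Ker\,\mathsf P(m^2)$. Writing $\mathsf B_m=b_mb_m^*$ with $b_m$ injective, we get $-b_m^*\mathsf P'(m^2)b_m=1$. This proves (i), and it proves (ii) for the representatives $U_1(m^2)b_m$. Any other choice is obtained by adding to $U_1$ the product of $U_0$ with a suitable polynomial matrix.
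\end{proof}

On $\Ker\,P(p)$ the form $\ip{\psi'}{\partial_\xi P(p)\psi}$ vanishes if $\xi$ is tangent to the Lorentz orbit of $p$. For $m>0$ it follows that the inner product of (i) is invariant under the little group $\mathrm{Spin}(D-1)$ of $p_{m^2}$, and so is its radical $Y_{m^2}$. Since this group is compact, we can choose $E_0$ equivariant on $\hh_m$ for every $m>0$, and we do so. We set
\begin{equation}\label{eqn:Gamma}
E:=\rho E_0\,,\quad E^\sharp:=E_0^\dagger\rho^{-1}\,,\quad\mathsf C:=\rho\,\mathsf C_{-p^2}\rho^{-1}\,,\quad L:=p^2+\mm^2\,,\quad\Gamma:=EL^{-1}E^\sharp+\mathsf C\,.
\end{equation}
Then $P\Gamma P=P$, and all these matrices except $\Gamma$ have entries in $\mathcal R$.

We now switch on the background and expand
\[
P_{\lambda a}=P+\lambda P_1[a]+\lambda^2P_2[a]+O(\lambda^3)\,.
\]
A complex vector $q=(0,\omega_q,q_\perp)$ is called \emph{admissible} if $q_\perp^2=0$, which means that $e^{iq\cdot X}$ is harmonic in $x$. Let $P_1(q,p)$ be the symbol of $P_1[e^{iq\cdot X}]$. Let $P_2(q_1,q_2,p)$ be the symbol of the coefficient of $\lambda_1\lambda_2$ for the profile $\lambda_1e^{iq_1\cdot X}+\lambda_2e^{iq_2\cdot X}$. Both are polynomials. The \emph{Compton amplitude} is
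\begin{equation}\label{eqn:T}
\mathcal T:=P_2(q_1,q_2,p)-P_1(q_2,p+q_1)\Gamma(p+q_1)P_1(q_1,p)-P_1(q_1,p+q_2)\Gamma(p+q_2)P_1(q_2,p)\,.
\end{equation}
It is the polarised symbol of $P_2-P_1\Gamma P_1$. In terms of the operators
\[
\VV_1:=E^\sharp P_1E\,,\qquad\VV_2:=E^\sharp(P_2-P_1\mathsf CP_1)E
\]
we have $E^\sharp(P_2-P_1\Gamma P_1)E=\VV_2-\VV_1L^{-1}\VV_1$. We write $\equiv$ for equality modulo operators which have $L$ as their leftmost or rightmost factor.

\begin{lem}\label{lem:vertices}
The following statements hold:
\begin{itemize}
\item[(i)] There is a polynomial $\FF(q_\perp)$ with values in $\mathrm{End}(\hh)$ such that $\VV_1\equiv-2z\,\FF[a]$, where $\FF[a]$ is multiplication by $\FF(-i\partial_x)a$. For admissible $q$ we have $\FF(q_\perp)^*=\FF(-\bar q_\perp)$. The diagonal blocks of $\FF(0)$ equal $\ee$.
\item[(ii)] $\VV_2-\VV_1L^{-1}\VV_1\equiv-z^2\big(4\,\FF[a]L^{-1}\FF[a]+\WW[a]\big)$, where the polarised symbol of $\WW[a]$ is a polynomial $\WW(q_{1\perp},q_{2\perp},\mu_1)$ and $\mu_1:=-(p+q_1)^2$.
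\end{itemize}
\end{lem}
\begin{proof}
The potential is linear and the perturbation of the coframe quadratic in $a\,n$, and $\Lambda_{z,k}n=n/z$. We use covariance under $\Lambda_{z,k}$ to bring $p$ to the form $p_\mu$. Let $-\mu'$ be the square of the outgoing momentum. The symbol of $\VV_1$ is then $z$ times a polynomial in $(q_\perp,\mu,\mu')$. The polarised symbol of $\VV_2$ is $z^2$ times a polynomial in $(q_{1\perp},q_{2\perp},\mu,\mu_1,\mu')$.

Proof of (i): Division by $\mm^2-\mu'$ from the left and by $\mm^2-\mu$ from the right gives
\[
\VV_1=\mathsf U+L\mathsf X+\mathsf X'L\,,\qquad\mathsf U=-2z\,\FF[a]\,,
\]
where the symbols of $\mathsf X$ and $\mathsf X'$ are of the same form as that of $\VV_1$. The relation for $\FF^*$ expresses that $P_1[a]$ is formally self-adjoint for real $a$. A profile $a=\alpha'(u)$ is pure gauge to first order, so that $P_1=i\ee[\alpha,P]$. In the limit $q\to0$ this gives $P_1(0,p)=\ee\,\partial_\omega P(p)$. As $\mu=2z\omega-k^2$, Proposition \ref{propo:spectrum} (i) shows that the diagonal blocks of $\FF(0)$ equal $\ee$.

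Proof of (ii): We have $\VV_1L^{-1}\VV_1\equiv\mathsf UL^{-1}\mathsf U+\mathsf U\mathsf X+\mathsf X'\mathsf U+\mathsf X'L\mathsf X$. The last three terms have symbols of the same form as that of $\VV_2$. Dividing again removes the dependence on $\mu$ and $\mu'$.
\end{proof}

\begin{defi}
A \emph{particle} of mass $m>0$ and spin $s$ is a subspace $\mathfrak s\subseteq\hh_m$ of dimension $2s+1$ which is irreducible under the rotations $S_1,S_2,S_3$ of Appendix \ref{app:spin}.
\end{defi}

For $D=4$ this is the usual notion. For $D>4$ every irreducible representation of the little group whose highest weight has first entry $s$ contains such a subspace. Let $|s\rangle,\dots,|{-s}\rangle$ be the standard basis of $\mathfrak s$. Covariance under rotations of the $(x_1,x_2)$-plane and Lemma \ref{lem:vertices} (i) give
\begin{equation}\label{eqn:triangular}
\big\langle s-j\big|\,\FF\big(b(\hat x_1-i\hat x_2)\big)\,\big|s-j'\big\rangle=c_{jj'}\,b^{\,j-j'}\,,\qquad c_{jj'}=0\ \text{ for }j<j'\,,\qquad c_{jj}=\ee\,.
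\end{equation}
For $\ee\neq0$ we define the \emph{gyromagnetic ratio} $\gy\in\bbC$ by
\begin{equation}\label{eqn:g}
c_{10}=\sqrt{2s}\,\frac{(\gy-2)\,\ee}{2m}\,.
\end{equation}
This is the standard light-front expression of the anomalous moment \cite{BD}. An anomalous Pauli energy $-\frac{(\gy-2)\ee}{2m}\vec S\cdot\vec B$ in the rest frame contributes $\frac{(\gy-2)\ee}{2m}\,b\,S_-$ to the matrix in \eqref{eqn:triangular}. An imaginary part of $\gy$ is an electric dipole moment.

\section{Positivity and causality on wave backgrounds}\label{sec:positivity}

Fix a mass $m$. In this section $\WW$ denotes the block of the contact term which maps $\hh_m$ to itself, $E_m$ and $E_m^\sharp$ are the corresponding parts of $E$ and $E^\sharp$, and $\Omega$ is as in \eqref{eqn:norm}. We shall bound $\WW$ from below. The profile $a$ is supported in $0\leq u\leq1$, and we work in a diamond which contains $\mathcal K:=\{|u|\leq3,\,|v|\leq2,\,|x|\leq1\}$.

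The matrix $\JJ:=PE_m/(p^2+m^2)$ has entries in $\mathcal R$ and satisfies $K^\dagger\JJ=0$. By \eqref{eqn:rho} and Proposition \ref{propo:spectrum},
\begin{equation}\label{eqn:J}
z^\sigma\JJ^\dagger=\frac{z\,E_m^\sharp P}{p^2+m^2}\,,\qquad z^\sigma\JJ^\dagger\Gamma\JJ=\frac{z}{p^2+m^2}+(\text{matrix over }\mathcal R)\,.
\end{equation}
Choose $M_0$ such that $z^{M_0}\JJ$ is a differential operator, and let $M\geq M_0+M_*$. Choose $\chi_1\in C_0^\infty(-1,0)$ and $\chi_2\in C_0^\infty(1,2)$ with
\[
\hat\chi_i(\omega):=\int e^{i\omega u}\chi_i(u)\,du=1+O(\omega^{2M})\,.
\]
This amounts to prescribing finitely many moments. For $\hh_m$-valued test functions $\varphi(v,x)$ supported in $|v|<2$, $|x|<1$ we define
\[
f_i(\varphi):=z^M\JJ\,\chi_i\varphi\,,\qquad\mathcal B_\lambda(\varphi',\varphi):=\beta\big(f_2(\varphi'),f_1(\varphi)\big)\quad\text{on the background }\lambda a\,.
\]

The sections $f_i(\varphi)$ are supported in the flat regions $u<0$ and $u>1$, so they are conserved for every $\lambda$. These regions are causally convex by Lemma \ref{lem:causal}. Therefore $\beta(f_i,f_i)$ has its Minkowski value, which by \eqref{eqn:J} is \eqref{eqn:norm} with $\hat\phi=\hat\chi_i(\Omega)\hat\varphi$. We have $|\hat\chi_i(\Omega)|^2\leq1+C\Omega^{2M}$. The Cauchy-Schwarz inequality on the curved background now gives
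\begin{equation}\label{eqn:CS}
|\mathcal B_\lambda(\varphi',\varphi)|\leq\|\varphi'\|_*\|\varphi\|_*\,,\qquad\|\varphi\|_*^2:=\|z^M\varphi\|_{L^2}^2+C\,\|(k^2+m^2)^M\varphi\|_{L^2}^2\,.
\end{equation}
We extend $\mathcal B_\lambda$ by continuity in this norm.

Let $w\in C_0^\infty(\{|x|<1\},\hh_m)$. Let $\theta\in C_0^\infty(-1,1)$ be complex-valued with $\theta^{(j)}(0)=0$ for $j<M$. For large $y$ we put
\[
\varphi(v,x):=y^{1/2-M}\theta(yv)\,w(x)\,,\qquad\varphi_\varepsilon(v,x):=\varphi(v+\varepsilon,x)\,.
\]
Let $\varphi^\pm$ be $\varphi$ multiplied by the indicator function of $\pm v>0$. By the condition on $\theta$, the function $\varphi^\pm$ is a limit in $\|\cdot\|_*$ of test functions supported in $\pm v>0$. Define
\[
I_l(\tau):=\int_{-\infty}^0\overline{(z^M\theta)(v)}\,(z^{M+l}\theta)(v+\tau)\,dv\,,\qquad I_l:=I_l(0)\qquad(l\geq-M)\,.
\]

\begin{lem}\label{lem:ineq}
Let $h_0$ be the minimum of $h$ on $\supp(w)$ and $\varepsilon:=\frac12\lambda^2h_0-C\lambda^4$, with $h$ and $C$ as in Lemma \ref{lem:causal}. Then
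\[
|\mathcal B_\lambda(\varphi^-,\varphi_\varepsilon)|\leq I_0\,\|w\|_{L^2}^2+O(y^{-2M})\,.
\]
\end{lem}
\begin{proof}
The translate of $\varphi^+$ by $\varepsilon$ is supported in $v\geq-\varepsilon$. By Lemma \ref{lem:causal} it cannot influence points with $u>1$, $v<0$ and $x\in\supp(w)$. We may thus replace $\varphi_\varepsilon$ by the translate of $\varphi^-$. The norm is translation invariant, so \eqref{eqn:CS} gives the bound $\|\varphi^-\|_*^2=I_0\|w\|_{L^2}^2+O(y^{-2M})$.
\end{proof}

Lemma \ref{lem:ineq} holds at finite $\lambda$. We compare it with an expansion of its left-hand side. Consider formal Laurent series in $z^{-1}$ whose coefficients are smooth functions of $(u,x)$ vanishing for $u\leq-1$ and for $|x|\geq1$. Matrices over $\mathcal R$ act on these series, and so do the operators of the theory, whose coefficients are independent of $v$. The Klein-Gordon operator has the inverse
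\begin{equation}\label{eqn:inverse}
\big((p^2+m^2)^{-1}\phi\big)(u)=\frac i{2z}\int_{-\infty}^ue^{-i\Omega(u-u')}\phi(u')\,du'\,,
\end{equation}
with the exponential expanded in $z^{-1}$. The same formula holds for any complex $m^2$. Hence $\widetilde P^{-1}$, $Q^{-1}$ and $\Gamma$ act as well. By \eqref{eqn:exact}, $K^\dagger j=0$ implies $j=P\widetilde P^{-1}j$ and therefore $P\Gamma j=j$.

For an operator $\mathsf X$ built from $a$, let $\mathsf X_{mm}$ be its block on $\hh_m$ and set
\[
[\mathsf X]:=\frac1{2iz}\int e^{i\Omega u}\,\mathsf X_{mm}\,e^{-i\Omega u}\,du\,.
\]
This depends only on the class of $\mathsf X$ under $\equiv$. We put
\[
\Sigma_0:=1\,,\qquad\Sigma_1:=[\VV_1]\,,\qquad\Sigma_2:=[\VV_2-\VV_1L^{-1}\VV_1]\,,\qquad\Sigma_j=\sum_lz^l\,\Sigma_{j,l}\,.
\]
The $\Sigma_{j,l}$ are differential operators in $x$.

\begin{lem}\label{lem:expansion}
There is a constant $c\geq1$, depending only on the theory and not on $M$, $a$, $w$ or $\theta$, such that for small $\lambda>0$, large $y$ and $|y\varepsilon|\leq1$
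\[
\mathcal B_\lambda(\varphi^-,\varphi_\varepsilon)=\sum_{j=0}^2\lambda^j\sum_{l>-M}y^l\,I_l(y\varepsilon)\,\ip{w}{\Sigma_{j,l}w}+O\big((\lambda^3+y^{-M})\,y^c\big)\,.
\]
\end{lem}
\begin{proof}
We first solve $P_{\lambda a}\psi=\JJ\chi_1w$ formally to second order. Set
\[
\psi_0:=E_m(p^2+m^2)^{-1}\chi_1w\,,\qquad\psi_1:=-\Gamma P_1\psi_0\,,\qquad\psi_2:=-\Gamma(P_1\psi_1+P_2\psi_0)\,.
\]
Then $P\psi_0=\JJ\chi_1w$. For every $\psi$, the error $P_{\lambda a}\psi-\JJ\chi_1w$ is annihilated by $K_{\lambda a}^\dagger$, so its lowest order in $\lambda$ is annihilated by $K^\dagger$. It follows successively that $P\psi_1=-P_1\psi_0$ and $P\psi_2=-P_1\psi_1-P_2\psi_0$. From \eqref{eqn:J} and \eqref{eqn:inverse} we obtain
\begin{equation}\label{eqn:out}
-2i\,z^\sigma\JJ^\dagger\psi_j=e^{-i\Omega u}\,\Sigma_j\,\hat\chi_1(\Omega)\,w\qquad\text{for }u>1\,.
\end{equation}
The degrees in $z$ of the $\psi_j$ are bounded in terms of the theory alone.

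We turn $\psi_0+\lambda\psi_1+\lambda^2\psi_2$ into a section as follows. We drop the powers $z^l$ with $l<-M$ and replace the others by $(i\partial_v)^{M+l}\big(y^{1/2-M}\theta(yv+y\varepsilon)\big)$, which is $O(y^{l+1/2})$. We then multiply by a cut-off function equal to $1$ for $u\leq2$ and to $0$ for $u\geq3$. The result $\Psi$ is supported in $\mathcal K$ and satisfies
\[
P_{\lambda a}\Psi=f_1(\varphi_\varepsilon)+r+r'\,,\qquad\|r\|_{C^{j'}}=O\big((\lambda^3+y^{-M})\,y^{c_1+j'}\big)\,.
\]
Here $r$ is supported in $\mathcal K$, $r'$ is supported in $u\geq2$, and $c_1$ depends only on the theory. Since $u$ is non-decreasing on causal curves, $G_+r'$ and $G_-f_1$ vanish on the support of $f_2$. Lemma \ref{lem:green} yields
\[
\mathcal B_\lambda(\varphi',\varphi_\varepsilon)=-2i\,\ip{f_2(\varphi')}{z^\sigma\Psi}+2i\,\ip{f_2(\varphi')}{G_+z^\sigma r}\,.
\]

Write $f_2(\varphi')=(z^{M_0}\JJ)\,\chi_2z^{M-M_0}\varphi'$ and move the fixed operator $z^{M_0}\JJ$ to the right. Both terms then extend to $\varphi'=\varphi^-$, and $z^{M-M_0}\varphi^-$ is bounded in $L^2$. By Definition \ref{def:theory} (iii), the second term is $O((\lambda^3+y^{-M})y^c)$ with $c$ independent of $M$.

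In the first term we insert \eqref{eqn:out}. Integration over $u$ produces the factor $\hat\chi_2(\Omega)^*$, and $\hat\chi_i(\Omega)=1+O(z^{-2M})$. We finally move $z^{M_0}$ back to the left. There are no boundary terms at $v=0$, because $\theta^{(j)}(0)=0$ for $j<M$. This gives the stated sum. After enlarging $c$, all discarded powers of $z$ contribute $O(y^{c-M})$.
\end{proof}

\begin{propo}\label{propo:contact}
For admissible wave vectors the contact term $\WW(q_{1\perp},q_{2\perp},\mu_1)$ does not depend on $\mu_1$. Moreover, $\WW(q_\perp,-\bar q_\perp)$ is a Hermitian operator on $\hh_m$ and
\[
\WW(q_\perp,-\bar q_\perp)\geq-\kappa\,.
\]
\end{propo}
\begin{proof}
Fix $M\geq3c$ and restrict to the linear space of profiles with $\int u^ja\,du=0$ for $j<M$. By Lemma \ref{lem:vertices} (i), $\Sigma_1=O(z^{-M})$ for these profiles. Let $l\geq1$ be such that $\Sigma_2$ has no terms of degree greater than $l$ on $|x|<1$. Put $\lambda=y^{-c}$ and take $\varepsilon$ from Lemma \ref{lem:ineq}. We have
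\[
I_0(y\varepsilon)=I_0-iy\varepsilon I_1+O(y^2\varepsilon^2)\,.
\]
When we insert Lemma \ref{lem:expansion} into Lemma \ref{lem:ineq}, the terms $I_0\|w\|_{L^2}^2$ cancel and the remainders are $O(\lambda^2)$. What is left is
\begin{equation}\label{eqn:key}
\Rea\Big(y^l\,I_l\,\ip{w}{\Sigma_{2,l}w}-\tfrac i2\,y\,h_0I_1\|w\|_{L^2}^2\Big)\leq O(y^{l-1})\,.
\end{equation}

Suppose that $l\geq2$. Then $\Rea(I_l\ip{w}{\Sigma_{2,l}w})\leq0$ for all $\theta$. Choose $\theta$ and $\theta_1$ as above with $\theta^{(M)}(0)\neq0$ and $\theta_1^{(M+l-1)}(0)\neq0$. Replace $\theta$ by $\theta+\gamma\,\tau^{M+l-1}\theta_1(v/\tau)$ with $\gamma\in\bbC$. As $\tau\to0$, the change in $I_l$ tends to a non-zero multiple of $\gamma$, since $l\geq2$. The values of $I_l$ are thus dense in $\bbC$. Hence $\ip{w}{\Sigma_{2,l}w}=0$ for all $w$, that is $\Sigma_{2,l}=0$ on $|x|<1$. Descending in $l$, we find $\Sigma_2=O(z)$ there.

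By polarisation the same holds for the bilinear version of $\Sigma_2$ and the complex profiles $\alpha_i(u)e^{iq_{i\perp}\cdot x}$, where the first $M$ moments of $\alpha_i$ vanish. Since $L^{-1}=O(z^{-1})$, the exchange term of Lemma \ref{lem:vertices} (ii) contributes only $O(z^0)$. On shell we have $\mu_1=m^2+2z\omega_{q_1}-2k\cdot q_{1\perp}$. If $\WW$ has degree $j$ in $\mu_1$ with leading coefficient $\WW_j\neq0$, its leading contribution is therefore
\[
\tfrac i2\,2^jz^{j+1}\,\WW_j\,e^{i(q_{1\perp}+q_{2\perp})\cdot x}\int\alpha_2\,(i\partial_u)^j\alpha_1\,du\,.
\]
The integral is non-zero if $\alpha_2$ is the complex conjugate of $(i\partial_u)^j\alpha_1\neq0$. Thus $j=0$, which is the first claim.

Now let $a=\alpha(u)e^{iq_\perp\cdot x}+\text{c.c.}$ Then $\Sigma_{2,1}=\frac i2\mathsf w$, where $\mathsf w(x):=\int\WW[a]\,du$ is a multiplication operator. For $l=1$ the inequality \eqref{eqn:key} becomes
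\[
\Rea\big(iI_1\,\ip{w}{(\mathsf w-h_0)w}\big)\leq0\,.
\]
With $\psi:=z^M\theta$ we have $iI_1=-\int_{-\infty}^0\bar\psi\psi'\,dv$, whose real part is $-\frac12|\psi(0)|^2$. For $\theta$ supported in $v<0$ this number is imaginary and can have either sign. It follows that $\ip{w}{(\mathsf w-h_0)w}$ is real and non-negative. Concentrating $w$ at $x=0$ gives $\mathsf w(0)\geq h(0)$.

We add this inequality for $\alpha$ and for $i\alpha$. The terms containing $\alpha^2$ and $\bar\alpha^2$ cancel, and we are left with $\WW(q_\perp,-\bar q_\perp)\int|\alpha|^2du\geq-\kappa\int|\alpha|^2du$.
\end{proof}

\section{The charge-to-mass bound}\label{sec:bound}

Let $\mathfrak s\subseteq\hh_m$ be a particle of mass $m>0$ and spin $s$. For $0<t<1$ we define
\begin{equation}\label{eqn:kin}
b:=\frac{m(1+t^2)}{2t}\,,\qquad r:=\frac{m(1-t^2)}{2t}\,,\qquad k:=r\hat x_1+ib\hat x_2\,,\qquad q_\perp:=b(\hat x_1-i\hat x_2)\,.
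\end{equation}
Then $k^2=-m^2$, $q_\perp^2=0$, $b+r=m/t$ and $b-r=mt$. We also introduce the vectors and positive operators
\[
\xi:=e^{tS_-}|s\rangle\,,\quad\xi_1:=\FF(q_\perp)\xi\,,\quad\xi_2:=\FF(q_\perp)^*\xi\,,\quad L_1:=\mm^2+\frac{m^2}{t^2}\,,\quad L_2:=\mm^2+m^2t^2\,.
\]
The vectors $\xi_1$ and $\xi_2$ may have components along all particles of the theory.

\begin{propo}\label{propo:sumrule}
For all but finitely many $t$, the rational function
\[
\mathcal M(z):=\ip{\xi}{\WW(q_\perp,-\bar q_\perp)\,\xi}+4\,\ip{\xi_1}{(L_1-2z)^{-1}\xi_1}+4\,\ip{\xi_2}{(L_2+2z)^{-1}\xi_2}
\]
satisfies $\mathcal M(z)=O(z^{2s-2})$ as $z\to0$.
\end{propo}
\begin{proof}
For small $z>0$ take
\[
p=(z,0,k)\,,\qquad q_1=(0,1,q_\perp)\,,\qquad q_2=-\bar q_1\,.
\]
Both $p$ and $p+q_1+q_2=\bar p$ lie on the mass shell, and
\[
(p+q_1)^2=\frac{m^2}{t^2}-2z\,,\qquad(p+q_2)^2=m^2t^2+2z\,.
\]
By Lemma \ref{lem:vertices} and Proposition \ref{propo:contact},
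\[
\ip{\xi}{E^\sharp(\bar p)\,\mathcal T\,E(p)\,\xi}=-z^2\mathcal M(z)\,.
\]
By Lemma \ref{lem:polar}, $\psi(z):=z^{-s}\Lambda_{z,k}E_0\xi\in\Ker\,P(p)$ is a polynomial in $z$. The left-hand side equals $z^{2s}\ip{\psi(z)}{\mathcal T\psi(z)}$. It suffices to show that this last product stays bounded as $z\to0$.

We exclude the finitely many $t$ for which $p+q_1$ or $p+q_2$ is not regular at $z=0$. The first order of the identity $K^\dagger P=0$ shows that $j:=P_1(q_1,p)\psi(z)$ satisfies $K^\dagger(p+q_1)j=0$. By \eqref{eqn:exact}, both $\Gamma j$ and $\widetilde P^{-1}j$ are mapped to $j$ by $P(p+q_1)$. Their difference thus lies in $\Imm\,K(p+q_1)$. The first order of $PK=0$ shows that $P_1(q_2,p+q_1)$ maps this space into $\Imm\,P(\bar p)$, which is orthogonal to $\psi(z)$. The same applies with $q_1$ and $q_2$ exchanged.

We may therefore replace $\Gamma$ by $\widetilde P^{-1}$ in \eqref{eqn:T}. After this replacement every factor is bounded as $z\to0$.
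\end{proof}

\begin{theo}\label{theo:main}
Consider a charged gauge field theory of positive type in dimension $D\geq4$, with $\ee\neq0$. Suppose that it contains a particle of mass $m>0$, spin $s>1$ and gyromagnetic ratio $\gy$. Then the following statements hold:
\begin{itemize}
\item[(i)] The spin is $3/2$ or $2$.
\item[(ii)] If $s=3/2$, then $\ee^2\big(1+3|\gy-1|^2\big)\leq16\pi G_Nm^2$.
\item[(iii)] If $s=2$, then $\gy=1$ and $\ee^2\leq16\pi G_Nm^2$.
\end{itemize}
\end{theo}
\begin{proof}
Throughout, $t$ avoids the exceptional values of Proposition \ref{propo:sumrule}.

Proof of (i): If $s\geq5/2$, then
\[
0=\mathcal M''(0)=32\,\ip{\xi_1}{L_1^{-3}\xi_1}+32\,\ip{\xi_2}{L_2^{-3}\xi_2}\,,
\]
so that $\xi_1=0$. However, $\langle s|\xi_1\rangle=\ee\neq0$ by \eqref{eqn:triangular}.

Proof of (ii): For every $s>1$ we have $\mathcal M(0)=0$. Together with Proposition \ref{propo:contact} this gives
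\begin{equation}\label{eqn:sum}
4\,\ip{\xi_1}{L_1^{-1}\xi_1}+4\,\ip{\xi_2}{L_2^{-1}\xi_2}\leq\kappa\,\|\xi\|^2\,.
\end{equation}
The operators $L_1$ and $L_2$ are positive and are multiples of the identity on $\hh_m$. We may thus discard any components of $\xi_1$ and $\xi_2$ on the left-hand side.

Let $t\to0$. Then $b\to\infty$, $bt\to m/2$ and $\|\xi\|\to1$. On $\hh_m$ we have $L_1/b^2\to4$ and $L_2\to m^2$. Furthermore, $\langle s-j|\xi\rangle=O(t^j)$ and $\langle s-1|\xi\rangle=\sqrt{2s}\,t$. By \eqref{eqn:triangular},
\[
\langle s-j|\xi_1\rangle=c_{j0}\,b^j+O(b^{j-2})\,.
\]
The inequality \eqref{eqn:sum} requires these components to be $O(b)$. Hence $c_{j0}=0$ for $j\geq2$. Using \eqref{eqn:g} we then find
\begin{equation}\label{eqn:xi2}
\langle s|\xi_2\rangle=\ee+\overline{c_{10}}\,\sqrt{2s}\,bt\ \longrightarrow\ \ee\,\Big(1+\frac s2(\bar\gy-2)\Big)\,.
\end{equation}
Keeping only $\langle s-1|\xi_1\rangle$ and $\langle s|\xi_2\rangle$ in \eqref{eqn:sum}, we obtain in the limit
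\begin{equation}\label{eqn:general}
\ee^2\Big(\big|2+s(\gy-2)\big|^2+\frac s2\,|\gy-2|^2\Big)\leq\kappa m^2\,.
\end{equation}
For $s=3/2$ the bracket equals $1+3|\gy-1|^2$.

Proof of (iii): For $s=2$ we also have $\mathcal M'(0)=0$. Together with \eqref{eqn:sum} this gives
\[
\|L_2^{-1}\xi_2\|^2=\|L_1^{-1}\xi_1\|^2\leq\frac{t^2}{m^2}\,\ip{\xi_1}{L_1^{-1}\xi_1}\leq\frac{\kappa t^2}{4m^2}\,\|\xi\|^2\ \longrightarrow\ 0\,.
\]
The limit in \eqref{eqn:xi2} therefore vanishes, which means $\gy=1$. The inequality \eqref{eqn:general} now reads $\ee^2\leq\kappa m^2$.
\end{proof}

It remains to show that the bound is attained. We verify that the two theories of Example \ref{ex:KK} are of positive type, for a suitable overall sign of $P$. By \cite[Proposition 5.1]{HS}, the form $\beta$ depends only on the gauge classes of the solutions $Gf$. It can be evaluated on any spacelike compact representatives by Green's formula on a Cauchy surface. As in the proof of \cite[Theorem 6.1]{HS}, we remove the components of negative norm by a gauge transformation. Here the transformation is local, because $n$ is parallel for $\hat g$ and $\nabla_n=\partial_v$. It preserves supports and the dependence on $\zeta$. Capital indices refer to $D+1$ dimensions, and the index $v$ denotes contraction with $n$.

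Let $\Psi$ be a solution for the gravitino. Then $\Psi':=\partial_v\Psi-\nabla(\Psi_v)$ is a solution with $\Psi'_v=0$. Contracting the field equation $\gamma^B(\nabla_B\Psi'_C-\nabla_C\Psi'_B)=0$ with $n^C$ gives $\partial_v(\gamma^B\Psi'_B)=0$. Thus $\partial_v^2\Psi$ is gauge equivalent to the solution $\Psi'':=\partial_v\Psi'$, which is $\gamma$-traceless and orthogonal to $n$. For such a solution the formula of \cite[Theorem 6.1 (i)]{HS} reduces to the integral of $\Psi''^\dagger_B\Psi''^B$. This is non-negative, since $\hat g$ is positive semi-definite on $n^\perp$. We may take $M_*=2$.

Let $H$ be a solution for the graviton, and set
\[
\epsilon_B:=\partial_vH_{vB}-\tfrac12\nabla_BH_{vv}\,,\qquad H':=\partial_v^2H-\mathcal L_\epsilon\hat g\,.
\]
Then $H'_{vB}=0$. Contracting the linearised Ricci equation with $n$ once and twice gives
\[
\partial_v\big(\nabla^CH'_{BC}-\nabla_B\,\mathrm{tr}\,H'\big)=0\,,\qquad\partial_v^2\,\mathrm{tr}\,H'=0\,.
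\]
Thus $\partial_v^4H$ is gauge equivalent to $H'':=\partial_v^2H'$, which is transverse, traceless and orthogonal to $n$. On such solutions $\beta$ is computed from the gauge-fixed wave operator. It depends only on the image of $H''$ in $\mathrm{Sym}^2(n^\perp/n)$, and this bundle has a positive definite metric. The Riemann tensor of $\hat g$ vanishes on $n^\perp$, so the image solves the connection wave equation without a potential. Hence $\beta$ is a positive multiple of its energy with respect to $n$, which is non-negative by the dominant energy condition. We may take $M_*=4$.

Both theories have $\ee^2=16\pi G_Nm^2$. The constant in Theorem \ref{theo:main} is therefore optimal for both spins and in every dimension. The theorem also implies $\gy=1$ for both, in agreement with \cite{HIOY}.

Theorem \ref{theo:main} applies to every theory which is consistent on a class of backgrounds containing the weak waves \eqref{eqn:wave}, and its sharpness refers to this hypothesis. The Kaluza-Klein theories extend to backgrounds with $F_{\mu\nu}F^{\mu\nu}\neq0$ only if a background scalar field is added. We have not determined whether the constant can be lowered for theories which are consistent on all solutions of the pure Einstein-Maxwell equations.

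\appendix

\section{Spin conventions}\label{app:spin}

Let $\hat x_1,\hat x_2$ be the unit vectors along the first two transverse coordinates. For $m>0$ let $\hat x_3:=(1/m,-m/2,0)$. These three vectors are orthonormal and orthogonal to $p_{m^2}$. The Hermitian generators of their rotations are normalised by $S_j\hat x_l=i\sum_{l'}\epsilon_{jll'}\hat x_{l'}$, and $S_\pm:=S_1\pm iS_2$. In particular,
\[
S_-(\hat x_1+i\hat x_2)=-2\hat x_3\,,\qquad S_-\hat x_3=\hat x_1-i\hat x_2\,.
\]
The standard orthonormal basis of a spin $s$ representation consists of eigenvectors of $S_3$, with phases such that $S_-$ has non-negative matrix elements. Thus $S_-|s\rangle=\sqrt{2s}\,|s-1\rangle$.

\begin{lem}\label{lem:polar}
Let $k$ be as in \eqref{eqn:kin} and $\xi=e^{tS_-}|s\rangle$. Then $z^{-s}\Lambda_{z,k}E_0\xi$ is a polynomial in $z$.
\end{lem}
\begin{proof}
Consider the null rotations which fix $\ell$,
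\[
\bar N_c(z',\omega',k')=(z'+c\cdot k'+\tfrac12c^2\omega',\,\omega',\,k'+\omega'c)\,.
\]
They act polynomially on $V$ and satisfy $B_z\bar N_c=\bar N_{zc}B_z$. Let $c:=-k/m^2$, so that $c\cdot k=1$. Then $\Lambda:=N_k^{-1}\bar N_c$ maps $(0,0,k)$ to $p_{m^2}$.

The boosts fix $(0,0,k)$, and all transformations involved act only in the span of $\ell,n,\hat x_1,\hat x_2$. Hence $\Lambda B_z\Lambda^{-1}=z^Z$, where $Z$ is a complex linear combination of $S_1,S_2,S_3$. Since $B_z\ell=z\ell$, the vector
\[
\Lambda\ell=m\hat x_3-k=-\frac m{2t}\,e^{tS_-}(\hat x_1+i\hat x_2)
\]
is an eigenvector of $Z$ with eigenvalue $1$. It follows that $e^{-tS_-}Ze^{tS_-}$ is the sum of $S_3$ and a multiple of $S_+$. Therefore $Z\xi=s\xi$. As $E_0$ is equivariant, we conclude
\[
\Lambda_{z,k}E_0\xi=B_z\bar N_c\Lambda^{-1}E_0\xi=\bar N_{zc}\Lambda^{-1}z^ZE_0\xi=z^s\,\bar N_{zc}\Lambda^{-1}E_0\xi\,.\qedhere
\]
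\end{proof}

\end{document}
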